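\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Limits of Choice for Random Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A player builds a $k$-SAT formula on-line, keeping one of $t$ random clauses at each step. We determine how far the player can move the satisfiability threshold in either direction. With two choices, the largest density at which the formula can be kept satisfiable is $\Theta(4^k/k)$, a factor of order $k$ below the off-line optimum. For all $k,t\ge2$, it is $2^{t(k-1)}/k$ up to a factor polynomial in $t$ alone. In the other direction, for fixed $t$ and large $k$, the best strategy lowers the threshold by a factor of only $1+\Theta(k^{-t/(t-1)})$. These results answer the three questions posed by Dani, Diaz, Hayes, and Moore.
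\end{abstract}

\section{Introduction}

In an Achlioptas process, a random structure is grown by a player who is shown several random options at each step and must keep one of them before seeing the next batch. The idea was first applied to random graphs, where Bohman and Frieze~\cite{BF} proved that a choice between two edges is enough to postpone the giant component.

Here the structure is a Boolean formula. A formula made of $m=\lfloor\alpha n\rfloor$ uniformly random $k$-clauses on $n$ variables is satisfiable with high probability (w.h.p.) when the density $\alpha$ is below a threshold $\alpha_k$, and unsatisfiable w.h.p.\ above it. The existence of $\alpha_k$ was proved for $k=2$ in~\cite{CR,Goerdt}, for large $k$ by Ding, Sly, and Sun~\cite{DSS}, and recently for every $k$ by Carenini~\cite{Carenini}. We need only the first moment bound and the lower bound of Achlioptas and Peres~\cite{AP},
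\[
2^k\ln2-O(k)\le\alpha_k\le2^k\ln2 \, .
\]

Now suppose that at each step the player is offered $t$ independent clauses, each uniform among the $2^k\binom nk$ possibilities, and adds one to the formula. A \emph{strategy} may use the entire past, random bits, and unlimited computation. Let $\alpha^+_{k,t}$ be the supremum of the densities at which \emph{some} strategy gives a formula that is satisfiable w.h.p. Let $\alpha^-_{k,t}$ be the supremum of those at which \emph{every} strategy does.

Sinclair and Vilenchik~\cite{SV} introduced this process and proved that $\alpha^+_{2,2}>\alpha_2$. They also noted that an off-line player, who sees all the offers in advance, is in effect solving a formula with longer clauses. Such a player reaches density $\alpha_{tk}\sim2^{tk}\ln2$. Perkins~\cite{Perkins} raised the on-line threshold for every $k$ with at most five choices, by favoring positive literals and reducing to 2-SAT. Dani, Diaz, Hayes, and Moore~\cite{DDHM} sharpened this method to $\alpha^+_{k,t}=\Omega(2^{tk/2})$, and showed that three choices are always enough. By integrating differential equations numerically, they showed that two are enough for $3\le k\le25$, and for $3\le k\le50$ in the published version. Their two-choice bound appears to grow like $2.5^k$. They also lowered the threshold by a factor $1+\Theta(1/k^2)$ with two choices. More recently, Chatterjee~\cite{Chatterjee} raised the threshold with sign-symmetric rules that use three or more choices. We know of no earlier upper bound on $\alpha^+_{k,t}$ that improves on the order of the off-line one.

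Three questions are left open in~\cite{DDHM}. Do two choices raise the threshold for every $k$? How close can an on-line player come to the off-line threshold? Can a bounded number of choices lower the threshold by a factor that stays away from $1$ as $k$ grows?

We answer all three. First, for every $k\ge2$,
\[
\frac1{24}\cdot\frac{4^k}{k}\le\alpha^+_{k,2}\le2\cdot\frac{4^k}{k} \, .
\]
The lower bound exceeds $\alpha_k$ for all $k\ge7$, so together with the small cases in~\cite{SV,DDHM} it shows that two choices always suffice. Second, there is an absolute constant $b$ such that for all $k,t\ge2$,
\[
\frac1{3t}\cdot\frac{2^{t(k-1)}}{k}\le\alpha^+_{k,t}\le b\ln^2t\cdot\frac{2^{t(k-1)}}{k} \, .
\]
Third, $\alpha_k/\alpha^-_{k,t}=1+\Theta(k^{-t/(t-1)})$ for fixed $t$ and large $k$. Thus the last question has a negative answer, and the gain of order $1/k^2$ found in~\cite{DDHM} is the best possible with two choices.

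Throughout, $\nu$ is the uniform distribution on clauses, and $A_\sigma$ is the set of clauses violated by the assignment $\sigma$, so $\nu(A_\sigma)=2^{-k}$. We write $C_s$ for the clause kept at step $s$, and $\pi_s$ for its distribution given everything that happened before that step. The player must choose from a set $A$ if all the offers lie in $A$, and cannot if none does. Hence
\begin{equation}
\label{eq:basic}
\nu(A)^t\le\pi_s(A)\le t\,\nu(A)\qquad\text{for every set $A$ of clauses} \, .
\end{equation}
Our impossibility results use nothing else about the strategy. We always fix $k$ and $t$ first and then take $n$ large.

\section{Two Choices Suffice to Raise the Threshold to $\Omega(4^k/k)$}

Like Perkins~\cite{Perkins} and Dani et al.~\cite{DDHM}, we keep two literals from each chosen clause and show that the resulting 2-SAT formula is satisfiable. Those authors select the literals by sign. We instead put all $2n$ literals in a linear order. The two-type eigenvalue criterion of Mossel and Sen~\cite{MS} is then replaced by an inequality for a kernel.

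\begin{theorem}
\label{thm:raise}
For all $k,t\ge2$ we have $\alpha^+_{k,t}\ge2^{t(k-1)}/(3tk)$. As $k\to\infty$, the constant $3$ can be replaced by $2+o(1)$. In particular, two choices raise the threshold for every $k\ge7$.
\end{theorem}

\begin{proof}
Give the literals the heights $\hgt(x_i)=(2i-1)/(2n)$ and $\hgt(\overline x_i)=-\hgt(x_i)$, which are evenly spaced in $[-1,1]$. The \emph{score} of a clause is the sum of its two largest heights. The strategy takes the first offered clause of maximum score. We shorten this clause to its two highest literals. The resulting 2-clauses are independent and identically distributed, and it is enough to satisfy them.

For $k$ independent uniform points in $[-1,1]$, integrating over the second largest shows that the two largest sum to at most $S\in[-2,2]$ with probability at most
\[
\int_{-1}^{S/2}k(k-1)\left(\frac{1+y}2\right)^{k-2}\frac{S-2y}{4}\dd y=2^{1-k}\left(1+\frac S2\right)^k\le2^{1-k}e^{kS/2} \, .
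\]
The same bound holds for the score of a random clause, up to a factor $1+O(1/n)$.

Let $a,a'$ be literals with heights $x>y$. At most $(1+y)n\le e^yn$ literals lie below $a'$. So $a$ and $a'$ are the top two literals of a random clause with probability at most $(1+o(1))\,k(k-1)(2n)^{-2}(e^y/2)^{k-2}$. For that clause to be chosen, the other $t-1$ offers must have score at most $x+y$. The probability $P(a,a')$ that a given step produces $(a\vee a')$ therefore satisfies
\begin{equation}
\label{eq:kernel}
P(a,a')\le(1+o(1))\,\frac{tk(k-1)}{2^{t(k-1)+1}\,n^2}\;e^{\beta(x+y)}\,e^{-(k-2)|x-y|/2} \, ,\qquad\beta=\frac{tk-2}2 \, .
\end{equation}
This bound is symmetric in $x$ and $y$, and the error term is uniform.

The implication $a\to a'$ comes from the clause $(\overline a\vee a')$, which appears $T(a,a')=mP(\overline a,a')$ times in expectation. Since negation reverses heights, \eqref{eq:kernel} gives
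\begin{equation}
\label{eq:eigen}
\sum_{a'}T(a,a')\,e^{-\beta\hgt(a')}\le(\lambda+o(1))\,e^{-\beta\hgt(a)} \, ,\qquad\lambda=\frac{\alpha\,tk(k-1)J}{2^{t(k-1)+1}} \, ,
\end{equation}
where $J=\int_{-1}^1e^{-(k-2)|y|/2}\dd y\le\min\{2,4/(k-2)\}$. Now $(k-1)J\le6$ for all $k$, and $(k-1)J\to4$ as $k\to\infty$. It remains to prove satisfiability when $\lambda<1$.

Following Chv\'atal and Reed~\cite{CR}, we count \emph{bicycles}. A bicycle is a chain of implications $w_0\to w_1\to\dots\to w_{\ell+1}$, with $\ell\ge2$, coming from $\ell+1$ distinct clauses, in which $w_1,\dots,w_\ell$ have distinct variables and $w_0,w_{\ell+1}$ repeat variables from among these. Every unsatisfiable 2-SAT formula has one. (In a strongly connected component containing a literal and its negation, take a longest path on distinct variables and extend it at both ends. If both extensions use the same clause, the path closes into a cycle. Some edge of the component leaves this cycle, and we rotate the path to end with that edge.)

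Distinct clauses come from distinct steps, so a bicycle is present with probability at most the product of the values of $T$ along it. Each value is $O(1/n)$. Applying~\eqref{eq:eigen} to the $\ell-1$ inner implications, the expected number of bicycles is at most
\[
\sum_{\ell\ge2}2n\,e^{2\beta}(\lambda+o(1))^{\ell-1}\,(2\ell)^2\,O(n^{-2})=O(1/n) \, .
\]
Finally, for $t=2$ the bound is $4^k/(24k)$, which exceeds $2^k\ln2$ for $k\ge7$.
\end{proof}

This strategy is nonadaptive, and its formulas can be solved in linear time by a 2-SAT algorithm. For two choices and $3\le k\le6$ we rely on the computations in~\cite{DDHM}, which we do not reprove.

\section{No Strategy Raises the Threshold Beyond $O(2^{tk}/k)$}

At each step, every assignment is violated with probability at least $2^{-tk}$. We show that only $e^{O(n/k)}$ assignments can come close to this rate at any one time. The player may change which assignments are protected, but a solution has to be protected early, and must then survive all the remaining steps.

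\begin{theorem}
\label{thm:upper}
Let $k,t\ge2$ and $\kappa_t=\int_0^\infty\left((1+x)e^{-x}\right)^{t-1}\dd x$, so that $\kappa_t\le\kappa_2=2$. If $\alpha>\kappa_t2^{tk}/k$, then every strategy gives a formula that is unsatisfiable w.h.p.
\end{theorem}

The proof has two ingredients, both of which we use again later. Define the increasing function $\psi(x)=e^x/(1+x)$ for $x\ge0$.

\begin{lemma}
\label{lem:entropy}
At each step $s$, every nonempty set $S$ of assignments contains some $\sigma$ with
\[
\pi_s(A_\sigma)\ge2^{-tk}\,\psi\!\left(\tfrac kn\ln|S|\right)^{t-1} \, .
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be uniform in $S$, and let $X(C)=\Pr[C\in A_\sigma]$. The values of $X$ on the $2^k$ clauses with variable set $I$ form the distribution of the restriction $\sigma_I$. Hence $2^k\E_\nu X=1$, and $h=2^k\E_\nu[-X\ln X]$ is the average entropy of $\sigma_I$ over all $k$-sets $I$. Shearer's inequality~\cite{CGFS} says that this average is at least $k/n$ times the entropy of $\sigma$, so $h\ge(k/n)\ln|S|$.

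For $y\ge0$ put $g(y)=2^ke^{-y}\,\nu(X>e^{-y})$. Then $\int g=2^k\E_\nu X=1$ and $\int yg=2^k\E_\nu[X(1-\ln X)]=1+h$. Among densities on $[0,\infty)$ with a given mean, the exponential has the largest entropy, so $-\int g\ln g\le1+\ln(1+h)$. By~\eqref{eq:basic} and Jensen's inequality, the average of $\pi_s(A_\sigma)$ over $S$ is
\begin{align*}
\int_0^\infty\pi_s(X>e^{-y})\,e^{-y}\dd y
&\ge2^{-tk}\int_0^\infty g(y)\left(e^yg(y)\right)^{t-1}\dd y\\
&\ge2^{-tk}\exp\left((t-1)\left(1+h+\textstyle\int g\ln g\right)\right)\ge2^{-tk}\psi(h)^{t-1} \, .\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{lem:survive}
Consider a random process with $m$ steps, each of which \emph{hits} some elements of a finite set $\Omega$. Let $p_s(\omega)$ be the probability that step $s$ hits $\omega$, given the past. Let $K:\mathbb R\to[0,\infty]$ be nondecreasing, and suppose that we always have
\[
\max_{\omega\in S}p_s(\omega)\ge K\!\left(\tfrac1n\ln|S|\right)\qquad\text{for all $s$ and all nonempty $S\subseteq\Omega$} \, .
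\]
If $h\in\mathbb R$ satisfies $K(h)>0$ and $n\int_h^\infty\dd x/K(x)<m$, then the expected number of elements that are never hit is at most $m(1+\ln|\Omega|)\,e^{hn}$.
\end{lemma}

\begin{proof}
Just before step $s$, sort $\Omega$ by increasing $p_s$, and let $\rho_s(\omega)$ be the rank of $\omega$. The hypothesis gives $p_s(\omega)\ge K(\frac1n\ln\rho_s(\omega))$. Let $R_s(\omega)=\sum_{j=s}^mp_j(\omega)$, with $R_{m+1}=0$.

We claim that each $\omega$ has a step $s$ with $\ln\rho_s<hn+R_s$. Otherwise $p_s\ge K(h+R_s/n)>0$ for all $s$. The interval $[h+R_{s+1}/n,\,h+R_s/n]$ has length $p_s/n$, so the integral of $1/K$ over it is at least $1/n$. Summing over $s$ contradicts the choice of $h$.

It follows that the number of elements never hit is at most
\[
e^{hn}\sum_{s=1}^m\sum_{\omega}\frac1{\rho_s(\omega)}\;e^{R_s(\omega)}\,\mathbf 1[\text{$\omega$ is not hit in steps $s,\dots,m$}] \, .
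\]
Since $(1-p)e^p\le1$, the product of the last two factors has expectation at most $1$ given the past before step $s$. The ranks $\rho_s$ are determined by that past, and $\sum_\omega1/\rho_s(\omega)\le1+\ln|\Omega|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\Omega$ be the set of assignments, and say that step $s$ hits $\sigma$ if $C_s\in A_\sigma$. By Lemma~\ref{lem:entropy} we can take $K(x)=2^{-tk}\psi(k\max\{x,0\})^{t-1}$. For small $\eps>0$ we have $\int_{-\eps}^\infty\dd x/K(x)=2^{tk}(\eps+\kappa_t/k)<\alpha$. By Lemma~\ref{lem:survive}, the expected number of solutions is $O(n^2e^{-\eps n})$.
\end{proof}

\section{Each Choice Is Worth a Factor of $2^{k-1}$}

Theorems~\ref{thm:raise} and~\ref{thm:upper} match up to a constant for each fixed $t$, but that constant is exponential in $t$. In this section we show that the lower bound has the right exponential rate.

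Call a variable \emph{frozen} if it takes the same value in all solutions. An on-line player cannot afford many frozen variables, since a step soon comes at which every offer contradicts them. But if many variables are not frozen, then most $k$-sets of variables carry two clauses that the player must have avoided, rather than one. A similar factor of two appears in the statistical physics of unfrozen solutions~\cite{BDSZ}.

\begin{theorem}
\label{thm:many}
There is an absolute constant $b$ such that, for all $k,t\ge2$ and all $\alpha>b\ln^2t\cdot2^{t(k-1)}/k$, every strategy gives a formula that is unsatisfiable w.h.p.
\end{theorem}

\begin{proof}
Define $\theta$ by $(1-\theta)^k=1/(2t)$, so that $k\theta\le\ln(2t)$. Put $\delta=1/(tk\ln(2t))$ and $\Lambda=\lceil2t\ln^2(2t)\rceil+1$.

\medskip\noindent\emph{Witnesses.}
A \emph{witness} $\omega=(\sigma,\tau,P_1,\dots,P_\Lambda)$ consists of two assignments and a sequence of disjoint, possibly empty sets of variables, called \emph{parts}. Writing $U$ for the union of the parts, we require that $|U|\le\theta n$, and that $U\cup\{v:\sigma_v\ne\tau_v\}$ has more than $\theta n$ elements. The set $A_\omega$ consists of $A_\sigma$, $A_\tau$, and every clause $C$ meeting $U$ with the following two properties, where $P$ is the first part that $C$ meets:
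\begin{enumerate}
\item the literals of $C$ that are true under $\sigma$ are exactly those whose variables lie in $P$;
\item either $|P|>\delta n$, or $C$ has only one variable in $P$.
\end{enumerate}

We claim that a satisfiable formula with more than $\theta n$ unfrozen variables is disjoint from some $A_\omega$. List its solutions as $\sigma=\sigma^0,\sigma^1,\sigma^2,\dots$, and let the \emph{block} $B_i$ be the set of variables on which $\sigma^i$ is the first to differ from $\sigma$. Take the least $j$ with $|B_1\cup\dots\cup B_j|>\theta n$, and let $\tau=\sigma^j$. Group $B_1,\dots,B_{j-1}$ into as few consecutive parts as possible, such that each part is a single block or has size at most $\delta n$. Two adjacent parts have total size more than $\delta n$, so there are at most $2\theta/\delta+1\le\Lambda$ parts. If $C$ has properties 1 and 2, then its true literals under $\sigma$ are exactly those in the first block $B_i$ that it meets. Hence $\sigma^i$ violates $C$, and $C$ is not in the formula. This proves the claim.

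For any witness, each $k$-set $I$ carries a clause of $A_\sigma$. It carries a second clause of $A_\omega$ unless it misses $U\cup\{v:\sigma_v\ne\tau_v\}$, or has two variables in one part of size at most $\delta n$. For random $I$, these events have probability at most $(1-\theta)^k=1/(2t)$ and $\binom k2\theta\delta\le1/(2t)$. So $\nu(A_\omega)\ge2^{-k}(2-1/t)$, and~\eqref{eq:basic} gives
\begin{equation}
\label{eq:floor}
\pi_s(A_\omega)\ge\tfrac12\,2^{-t(k-1)} \, .
\end{equation}

\medskip\noindent\emph{Counting protected witnesses.}
Fix a step $s$ and a number $y\ge1/2$. We count the witnesses with $\pi_s(A_\omega)\le y\,2^{-t(k-1)}$. Suppose there are $e^{xn/k}$ possibilities for $\sigma$. Lemma~\ref{lem:entropy} gives $\psi(x)^{t-1}\le2^ty\le(4y)^{t-1}$. As $\psi(x)\ge e^{x/2}/2$, we get $x\le2\ln(8y)$. The same bound holds for $\tau$.

Now fix $\sigma$. Let $D_v$ be the set of clauses whose only true literal under $\sigma$ is on the variable $v$. These sets are disjoint, and $\nu(D_v)=2^{-k}k/n$. Define the \emph{cost}
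\[
c_v=\min\left\{\pi_s(D):D\subseteq D_v,\ \nu(D)\ge\nu(D_v)/(2t)\right\} \, .
\]
If $v\in U$, then $A_\omega$ contains each clause of $D_v$ whose other variables avoid $U$. These form a fraction at least $(1-\theta)^{k-1}-o(1)\ge1/(2t)$ of $D_v$. Therefore $\sum_{v\in U}c_v\le\pi_s(A_\omega)$.

Sort the variables by increasing cost, and put $z_v=ki/n$ if $v$ is the $i$th. Applying~\eqref{eq:basic} to the union of the minimizing sets of the first $i$ variables gives $ic_v\ge(2^{-k}z_v/(2t))^t$. Summing the resulting bound on $c_v$ over $U$, we find
\[
\frac kn\sum_{v\in U}z_v^{t-1}\le(4t)^ty\le z_0^{t-1} \, ,\qquad\text{where }z_0=16t^2y \, .
\]
Since $\ln(1+z)\le\ln(1+z_0)+(z/z_0)^{t-1}$ for all $z\ge0$, it follows that
\begin{equation}
\label{eq:logsum}
\sum_{v\in U}\ln(1+z_v)\le\theta n\ln(1+z_0)+n/k \, .
\end{equation}
Give each sequence of $\Lambda$ disjoint parts the weight $\prod_{v\in U}\Lambda^{-1}(1+z_v)^{-2}$. The total weight of all sequences is $\prod_v(1+(1+z_v)^{-2})\le e^{n/k}$. By~\eqref{eq:logsum}, each sequence that we are counting has weight at least $e^{-2n/k}(\Lambda(1+z_0)^2)^{-\theta n}$. So the logarithm of the number of witnesses is at most
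\begin{equation}
\label{eq:count}
\frac nk\left(4\ln(8y)+3+\ln(2t)\ln\!\left(\Lambda(1+z_0)^2\right)\right)\le b_0\,\frac nk\,\ln t\,\ln(2ty)
\end{equation}
for an absolute constant $b_0$.

\medskip\noindent\emph{Eliminating the witnesses.}
Say that step $s$ hits $\omega$ if $C_s\in A_\omega$. By~\eqref{eq:floor} and~\eqref{eq:count}, Lemma~\ref{lem:survive} applies with
\[
K(x)=\tfrac12\,2^{-t(k-1)}\max\left\{1,\ \tfrac1t\exp\left(\frac{kx}{b_0\ln t}\right)\right\} \, ,\qquad
\int_0^\infty\frac{\dd x}{K(x)}=2b_0\ln t\,(1+\ln t)\,\frac{2^{t(k-1)}}k \, .
\]
There are $e^{O(n)}$ witnesses. Taking $h$ slightly negative, we see that at any density above this integral, w.h.p.\ every witness has been hit. The formula is then unsatisfiable, or has at least $(1-\theta)n$ frozen variables. In the second case, the clauses violated by the frozen values have measure at least $2^{-k}/(2t)-o(1)$. By~\eqref{eq:basic}, w.h.p.\ one of them is chosen within the next $\sqrt n$ steps.
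\end{proof}

\section{No Strategy Lowers the Threshold by a Constant Factor}

Some monotone properties, such as Hamiltonicity~\cite{KLS}, can be sped up by the full factor of $t$; see~\cite{FLM} for general criteria. Unsatisfiability can hardly be sped up at all.

\begin{theorem}
\label{thm:lower}
For each $t\ge2$ there are constants $b',b''>0$ such that, for all sufficiently large $k$,
\[
\left(1-b'k^{-t/(t-1)}\right)2^k\ln2\le\alpha^-_{k,t}\le\left(1-b''k^{-t/(t-1)}\right)2^k\ln2 \, .
\]
\end{theorem}

The upper bound comes from the strategy of~\cite{DDHM}. Put $c=(2k)^{-1/(t-1)}$, and whenever possible take the first offered clause that lies within the first $(1-c/k)n$ variables. This succeeds with probability at least $1-c^t-o(1)$. It produces a uniformly random subformula whose density exceeds $\alpha$ by a factor of at least $(1-c^t)/(1-c/k)-o(1)$. That ratio is at least $1+(2k)^{-t/(t-1)}$, and the first moment bound applies to the subformula.

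For the lower bound we use a weighted second moment argument, in the spirit of Achlioptas and Peres~\cite{AP}. The clauses are now neither uniform nor independent, so we build the weights one step at a time and discard assignments for which the player's bias is unusual.

In the rest of this section, implied constants and $b_1,b_2,b_3$ depend only on $t$, and $k$ is large. Set
\[
h=b_3k^{-t/(t-1)} \, ,\quad r=\ln2-2h \, ,\quad\alpha=r2^k \, ,\quad\eps=k^{-2t} \, ,\quad u_0=\frac{\eps^2}{4t^2k} \, ,\quad\delta=\frac{\ln(2t)}k \, ,
\]
where $b_3$ will be chosen below. Note that $k^62^{-k}\ll u_0^2\ll\eps\ll h$. For two assignments $\sigma,\tau$, let $q$ be the fraction of variables on which they agree, and let $u=2q-1$. Then $\nu(A_\sigma\cap A_\tau)\le2^{-k}q^k$. Angle brackets denote averages over uniformly random assignments, and $H$ is the binary entropy in nats.

Let $d_s(C)=\pi_s(C)/\nu(C)\in[0,t]$. Call $\sigma$ \emph{typical} at step $s$ if, for every $\lambda\in\{\eps,2\eps,\dots,t\}$, the average of $\min\{d_s,\lambda\}$ over $A_\sigma$ is within $\eps$ of its average over all clauses. A typical $\sigma$ satisfies
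\begin{equation}
\label{eq:typical}
|2^k\pi_s(A_\sigma)-1|\le\eps \, ,\qquad2^k\pi_s(D)\ge(2^k\nu(D))^t-2\eps\quad\text{for all }D\subseteq A_\sigma \, .
\end{equation}
The first statement is the case $\lambda=t$. For the second, put $y=2^k\nu(D)$, choose $\lambda$ within $\eps$ of $ty^{t-1}$, and let $z=\nu(d_s\le\lambda)$. By~\eqref{eq:basic}, the overall average of $\min\{d_s,\lambda\}$ is at least $z^t+\lambda(1-z)$. The clauses of $A_\sigma\setminus D$ contribute at most $\lambda(1-y)$ to the average over $A_\sigma$. Hence $2^k\pi_s(D)\ge z^t+\lambda(y-z)-\eps$, which is at least $y^t-2\eps$ by convexity.

The next lemma limits how many neighbors of a typical assignment the player can protect.

\begin{lemma}
\label{lem:near}
There is a constant $b_1$ with the following property. If $\sigma$ is typical at step $s$ and $k^{-t}\le y\le k^{-1/2}$, then fewer than $\exp(b_1y^{1/t}n/k)$ assignments $\tau$ within distance $\delta n$ of $\sigma$ have $2^k\pi_s(A_\sigma\setminus A_\tau)\le y$.
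\end{lemma}

\begin{proof}
Let $D_v$ now be the set of clauses in $A_\sigma$ containing the variable $v$, so $2^k\nu(D_v)=k/n$. Put $\zeta=1/(4t)$, and let $c_v$ be the minimum of $2^k\pi_s(D)$ over $D\subseteq D_v$ with $\nu(D)\ge\zeta\nu(D_v)$.

Suppose $\tau$ differs from $\sigma$ on a set $W$ with $|W|\le\delta n$. For $v\in W$, the clauses of $D_v$ with no other variable in $W$ form a fraction at least $(1-\delta)^{k-1}-o(1)\ge\zeta$ of $D_v$. These sets are disjoint subsets of $A_\sigma\setminus A_\tau$. So it suffices to count the sets $W$ with $\sum_{v\in W}c_v\le y$.

Sort the variables by cost, and put $z_v=ki/n$ if $v$ is the $i$th. Suppose $1/k\le z_v\le\zeta/2$. From the minimizing set of each of the first $i$ variables $v'$, delete the clauses containing another of these variables. This removes at most a fraction $z_v$ of $D_{v'}$. It leaves disjoint sets whose union $D$ has $2^k\nu(D)\ge z_v\zeta/2$. By~\eqref{eq:typical}, $ic_v\ge(z_v\zeta/2)^t-2\eps\ge\frac12(z_v\zeta/2)^t$. Since the costs are sorted, there is a constant $b_2>0$ with
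\[
nc_v\ge b_2k\min\{z_v,1\}^{t-1}\qquad\text{whenever }z_v\ge1/k \, .
\]
For any $\beta>0$, the number of sets $W$ is at most $e^{\beta ny}\prod_v(1+e^{-\beta nc_v})$. With $\beta=y^{1/t-1}/k$, its logarithm is at most
\[
\frac nk\,y^{1/t}+\frac n{k^2}+\frac nk\int_0^\infty\exp\left(-b_2y^{1/t-1}z^{t-1}\right)\dd z+n\exp\left(-b_2y^{1/t-1}\right) \, .
\]
Each term is $O(y^{1/t}n/k)$, because $y^{1/t}\ge1/k$ and $y^{1/t-1}\ge k^{1/4}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:lower}]
Given $\sigma$ and a clause $C$, let $\xi_i=1$ if the $i$th literal of $C$ is false, and $\xi_i=-1$ if it is true. Define
\[
f_\sigma(C)=-\frac1N\sum_{\substack{J\subseteq\{1,\dots,k\}\\|J|\ge4}}\ \prod_{i\in J}\xi_i \, ,\qquad N=\sum_{j\ge4}\binom kj=2^k-O(k^3) \, .
\]
On $A_\sigma$ we have $f_\sigma=-1$. Elsewhere the sum over all $J$ vanishes, so $f_\sigma=O(k^32^{-k})$. Thus $a_s(\sigma)=1+\E_{\pi_s}f_\sigma=1+O(k^32^{-k})$.

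Start with $L_0\equiv1$. At step $s$, let $L'_s(\sigma)=L_{s-1}(\sigma)$ if $\sigma$ is typical and $L_{s-1}(\sigma)\le e^{(r+3\eps)n}$, and let $L'_s(\sigma)=0$ otherwise. Then put
\[
L_s(\sigma)=L'_s(\sigma)\,\frac{1+f_\sigma(C_s)}{a_s(\sigma)} \, ,\qquad Z=\avg{L_m(\sigma)} \, .
\]
The weights are nonnegative, and only solutions have $L_m(\sigma)>0$. We will show that $\E Z\ge1-o(1)$ and $\E Z^2\le1+o(1)$. Then $\Pr[Z>0]\ge(\E Z)^2/\E Z^2\to1$, as required.

\medskip\noindent\emph{Correlated pairs have little weight.}
We first prove that, for all $s\le m$,
\begin{equation}
\label{eq:far}
M_s:=\E\avg{L_s(\sigma)L_s(\tau)\,\mathbf 1[|u|>u_0]}\le e^{-u_0^2n/5} \, .
\end{equation}
In one step, the product of the weights of $\sigma$ and $\tau$ is multiplied on average by at most
\[
1+\frac{\operatorname{Cov}_{\pi_s}(f_\sigma,f_\tau)}{a_s(\sigma)a_s(\tau)}=1+\pi_s(A_\sigma\cap A_\tau)+O(k^64^{-k}) \, ,
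\]
and it becomes zero unless both are typical. So~\eqref{eq:basic} and~\eqref{eq:typical} give
\begin{equation}
\label{eq:pair}
\E[L_s(\sigma)L_s(\tau)]\le\exp\left(s2^{-k}\left(\min\{1+\eps,\,tq^k\}+O(k^62^{-k})\right)\right) \, .
\end{equation}
The fraction of pairs with a given $q$ is at most $e^{(H(q)-\ln2)n}$, and $s2^{-k}\le rn$. If $q<0.99$ and $|u|>u_0$, then $H(q)-\ln2\le-u_0^2/2$ while $tq^k\ll u_0^2$. These pairs contribute at most $e^{-u_0^2n/4}$ to $M_s$. If $0.99\le q<1-\delta$, then $tq^k\le1/2$ and $H(q)<0.06$, so these pairs contribute at most $e^{-n/4}$. The same bound holds for the pairs with $q\ge1-\delta$ when $s\le m/2$.

There remain the pairs with $q\ge1-\delta$ when $s>m/2$. Fix $\sigma$, and let $\Omega$ be the ball of radius $\delta n$ around it, so $|\Omega|\le e^{H(\delta)n}$. Let $\Pr_\sigma$ be the law of the first $s$ steps reweighted by $\prod_{j\le s}(1+f_\sigma(C_j))/a_j(\sigma)$. This density has mean $1$ and is at least $L_s(\sigma)$. Say that step $j$ hits $\tau\in\Omega$ if $C_j\in A_\tau$, or if $\sigma$ or $\tau$ is not typical at that step. If both are typical, then by~\eqref{eq:typical} the conditional probability of a hit under $\Pr_\sigma$ is at least
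\[
\tfrac12\,\pi_j(A_\tau\setminus A_\sigma)\ge\tfrac12\,\pi_j(A_\sigma\setminus A_\tau)-2^{-k}\eps \, .
\]
By Lemma~\ref{lem:near}, we can therefore apply Lemma~\ref{lem:survive} to $\Pr_\sigma$ with
\[
K(x)=2^{-k-2}\min\{(kx/b_1)^t,\,k^{-1/2}\}\qquad\text{for }b_1k^{-2}\le x\le H(\delta) \, ,
\]
and with $K=0$ below this range and $K=\infty$ above it. Choose $b_3\ge b_1$ so large that $b_1^tb_3^{1-t}\le1/20$. Then $h\ge b_1k^{-2}$, and since $H(\delta)=O(\ln k/k)$,
\[
\int_h^\infty\frac{\dd x}{K(x)}\le2^{k+2}\left(\frac{b_1^tb_3^{1-t}}{t-1}+k^{1/2}H(\delta)\right)\le\frac{2^k}4<\frac sn \, .
\]
So under $\Pr_\sigma$, the expected number of $\tau$ never hit is $O(n^2)e^{hn}$. If $\tau$ is hit then $L_s(\sigma)L_s(\tau)=0$, and in any case $L_s(\tau)\le4e^{(r+3\eps)n}$. These pairs therefore contribute at most
\[
2^{-n}\,e^{(r+3\eps)n}\,O(n^2)\,e^{hn}=O(n^2)\,e^{-(h-3\eps)n}
\]
to $M_s$. This proves~\eqref{eq:far}.

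\medskip\noindent\emph{The first moment.}
The conditional mean of $L_s$ is $L'_s$. So it suffices to show that the expected weight discarded at each step is exponentially small. By~\eqref{eq:pair} with $\tau=\sigma$, the expected weight discarded for being too large is at most $\max_\sigma\E[L_{s-1}(\sigma)^2]\,e^{-(r+3\eps)n}\le e^{-\eps n}$.

Next, let $B$ be the set of assignments that fail the typicality test for one given $\lambda$, in one given direction. There are $2t/\eps$ such sets. Put $w=\avg{L_{s-1}\mathbf 1_B}$ and suppose $w>0$. Draw $\sigma,\tau$ independently from the distribution $\mu$ proportional to $L_{s-1}\mathbf 1_B$, and let $X(C)=\Pr_\mu[C\in A_\sigma]$. By Cauchy--Schwarz,
\[
\eps^2\le\left(\E_\nu\left[\min\{d_s,\lambda\}\,(2^kX-1)\right]\right)^2\le t^2\left(4^k\E_\nu X^2-1\right)\le t^2\left(\E_\mu(1+u)^k-1\right) \, .
\]
Since $(1+u_0)^k\le1+\eps^2/(2t^2)$, we must have $\Pr_\mu[u>u_0]\ge2^{-k-1}\eps^2/t^2$. Thus $\E w^2\le2^{k+1}t^2\eps^{-2}M_{s-1}$, which is exponentially small by~\eqref{eq:far}. Hence $\E Z\ge1-o(1)$.

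\medskip\noindent\emph{The second moment.}
Put $\gamma=8tk^4/N^2$. For a function $L$ on assignments, define
\[
\|L\|_j^2=\avg{L(\sigma)L(\tau)\,(1+\gamma u^4)^j} \, .
\]
This quadratic form is positive semidefinite, because $u$ is an inner product and $(1+\gamma u^4)^j$ is a polynomial in $u$ with nonnegative coefficients.

Let $\nu'$ be the distribution of $k$ independent uniform literals, with repeated variables allowed. The formula for $f_\sigma$ still makes sense, and
\[
\E_{\nu'}[f_\sigma f_\tau]=G(u):=N^{-2}\sum_{j\ge4}\binom kju^j \, .
\]
We have $|G(u)|\le1$ always, and $|G(u)|\le k^4u^4/N^2$ if $|u|\le u_0$. Also $\pi_s\le t\nu\le2t\nu'$.

Condition on the past before step $s$. The random function $L_s$ has mean $L'_s$, and its variance is at most its mean square distance from the fixed function $L'_s/a_s$. That distance is nonnegative, so we may replace $\pi_s$ by $2t\nu'$ when bounding it. Using $a_s\ge1/2$, we get
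\begin{align*}
\E_{\pi_s}\|L_s\|_j^2
&\le\|L'_s\|_j^2+2t\,\E_{\nu'}\left\|\sigma\mapsto L'_s(\sigma)f_\sigma(C)/a_s(\sigma)\right\|_j^2\\
&\le\avg{L'_s(\sigma)L'_s(\tau)\,(1+\gamma u^4)^j\,(1+8t|G(u)|)} \, .
\end{align*}
Now use $0\le L'_s\le L_{s-1}$, and split the average at $|u|=u_0$. For $j\le m$ this gives
\[
\E\|L_s\|_j^2\le\E\|L_{s-1}\|_{j+1}^2+8t\,e^{\gamma m}M_{s-1} \, .
\]
We iterate this, starting from $Z^2=\|L_m\|_0^2$, and obtain
\[
\E Z^2\le\avg{e^{\gamma\alpha nu^4}}+8tm\,e^{\gamma\alpha n-u_0^2n/5} \, .
\]
Since $\gamma\alpha=O(k^42^{-k})\ll u_0^2$, the last term tends to zero. Finally, $u$ is an average of $n$ independent signs. So $nu^4\to0$ in probability, and $\langle e^{2\gamma\alpha nu^4}\rangle\le\langle e^{2\gamma\alpha nu^2}\rangle\le(1-4\gamma\alpha)^{-1/2}$. By uniform integrability, the first term tends to $1$.
\end{proof}

\section{Conclusion}

With a fixed number $t\ge2$ of on-line choices, the $k$-SAT threshold can be raised to order $2^{tk}/k$ and no further. For large $k$ it can be lowered by a relative amount of order $k^{-t/(t-1)}$ and no further. We have not determined the sharp constants, and several questions remain.
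\begin{enumerate}
\item Does $k\,\alpha^+_{k,2}/4^k$ converge as $k\to\infty$? We have shown only that its limit points lie between $1/16$ and $2$.
\item Theorems~\ref{thm:raise} and~\ref{thm:many} differ by a factor of order $t\ln^2t$. What is the correct power of $t$, and does adaptivity change it?
\item Can an off-line player lower the threshold by a constant factor for all $k$? The proof of Theorem~\ref{thm:lower} uses the fact that each choice is made before the later offers are seen.
\end{enumerate}

\end{document}
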